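\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}_+}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\perim}{perim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{problem}{Open problem}

\title{Perimeter length of the hyperbolic Brownian convex hull\\ via the reflection principle}
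\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhattacharjee, Versendaal and Wade on the expected perimeter length of the convex hull of Brownian motion in the hyperbolic plane. Crofton's formula and the reflection principle show that, at every time, the expected perimeter is four times the expected distance from the starting point. Two averages over a circle then give the exact formula and the large-time asymptotics, and the Cauchy--Schwarz inequality gives the small-time asymptotics. No result from the theory of exponential functionals of Brownian motion is needed. We also deduce a strong law of large numbers for the perimeter.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Hyperbolic Brownian motion}

Write $\HH^2$ for the hyperbolic plane of curvature $-1$, $d_\HH$ for its distance, and $\Delta$ for its Laplacian, and fix a point $o \in \HH^2$. Let $B = (B_t)_{t \in \RP}$ be \emph{hyperbolic Brownian motion}, the diffusion with generator $\frac12 \Delta$, started at $o$, and set
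\[ R_t := d_\HH (o, B_t). \]
The process $B$ is continuous and strong Markov, and every isometry $g$ of $\HH^2$ takes Brownian motion started at $z$ to Brownian motion started at $g(z)$; see e.g.~\cite{hsu} and~\cite[\S V.36]{rw}. In particular, invariance under rotations about $o$ shows that
\begin{equation}
\label{eq:uniform}
\text{given $R_t$, the point $B_t$ is uniform on the circle with centre $o$ and radius $R_t$.}
\end{equation}

\subsection{The convex hull and its perimeter length}

For compact $C \subset \HH^2$, let $\conv C$ be the smallest closed, geodesically convex set containing $C$. The perimeter length $\perim K$ of a compact convex set $K$ is the hyperbolic length of its boundary, where, as usual, a segment is counted twice. We study
\[ L_t := \perim \conv B[0,t], \quad \text{where } B[s,t] := \{ B_u : s \leq u \leq t \}. \]
With $W$ a standard Brownian motion on $\RR$, put
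\begin{equation}
\label{eq:E-def}
\Ee_t := \int_0^t \ee^{2W_s - s} \ud s .
\end{equation}
Our purpose is to give a simple proof of the following result~\cite[Theorem~1.3]{bvw}.

\begin{theorem}[Bhattacharjee, Versendaal \& Wade]
\label{thm:main}
For all $t \in \RP$ we have $\EE L_t = \sqrt{8\pi} \, \EE \sqrt{\Ee_t}$. Furthermore,
\begin{equation}
\label{eq:limits}
\lim_{t \to 0} \frac{\EE L_t}{\sqrt{8 \pi t}} = 1 \quad \text{and} \quad \lim_{t \to \infty} \frac{\EE L_t}{2t} = 1 .
\end{equation}
\end{theorem}

The idea is that a geodesic is exactly twice as likely to meet the Brownian path as it is to meet the segment joining the ends of the path. Integration over geodesics turns this into the next identity, which removes the convex hull from the problem.

\begin{proposition}
\label{prop:reflection}
For all $t \in \RP$ we have $\EE L_t = 4 \EE R_t$.
\end{proposition}

Theorem~\ref{thm:main} follows on combining this with the evaluation of $\EE R_t$ in Proposition~\ref{prop:radius} below. We obtain~\eqref{eq:limits} from two pairs of bounds, valid for all $t \in \RP$:
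\begin{equation}
\label{eq:bounds}
\sqrt{8 \pi t} \leq \EE L_t \leq \sqrt{8 \pi (\ee^t - 1)} \quad \text{and} \quad 2t \leq \EE L_t \leq 2t + 8 \log 2 .
\end{equation}

\begin{remark}
\label{rem:credit}
The relation between $\EE L_t$ and $\EE R_t$ is stated in~\cite[\S 1.3]{bvw} as a large-time approximation. The exact identity is implicit in that paper: it can be read off by comparing their main theorem with their Remark~4.1, where the expected perimeter of the segment from $o$ to $B_t$ is computed. Here we prove the identity directly and derive the theorem from it.
\end{remark}

Crofton's formula also makes the perimeter subadditive in time. This answers the first open problem of~\cite[\S 1.3]{bvw}, on the limit of $L_t/t$. We know of no earlier proof.

\begin{corollary}
\label{cor:lln}
As $t \to \infty$, $L_t / t \to 2$ almost surely and in $L^1$.
\end{corollary}

The proof of Theorem~\ref{thm:main} in~\cite{bvw} starts from a Cauchy formula in the Beltrami--Klein disk, due to Alexander, Berg and Foote~\cite{abf}. This is carried through the Poincar\'e disk to the half-plane, where a time change produces $\Ee_t$. The large-time limit is then taken from a theorem of Hariya and Yor~\cite[Theorem~2.2]{hy} on the moments of $\Ee_t$, at the critical exponent $1/2$.

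A second route to that limit is provided by Bolotin~\cite[Theorem~1.3]{bolotin}. He starts from the formula in~\cite{bvw} for the mean perimeter at an exponential time, which rests on the identity in Theorem~\ref{thm:main} and on a beta--gamma identity of Yor~\cite{yor01}, and he inverts the Laplace transform by contour integration. His result is more precise than~\eqref{eq:limits}. Together with~\cite[(6.1)]{bolotin}, it implies the second pair of bounds in~\eqref{eq:bounds} and shows that the constant $8 \log 2$ is best possible.

The proof below uses one model of $\HH^2$ and needs no time change, no Laplace transform, and no information on the law of $\Ee_t$. Its ingredients are classical. Reflection combined with integral geometry is the standard route to the Euclidean formula $\sqrt{8\pi t}$ of Letac and Tak\'acs~\cite{lt}. The conditionally Gaussian form of the horizontal coordinate is found in~\cite{yor92} and is also used in~\cite{bvw}. Comparing $R_t$ with the logarithm of the vertical coordinate is a familiar way to find the speed of $B$; see e.g.~\cite{woess}.

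In \S\ref{sec:geometry} we compute the two circle averages and state Crofton's formula. We evaluate $\EE R_t$ in \S\ref{sec:half-plane}, and prove Proposition~\ref{prop:reflection} and Theorem~\ref{thm:main} in \S\ref{sec:perimeter}. Corollary~\ref{cor:lln}, which is not needed for the theorem, is proved in \S\ref{sec:lln}. Although Crofton's formula is textbook material, Appendix~\ref{sec:appendix} includes a proof.

\subsection{Discussion and open questions}

The segment from $o$ to $B_t$ has perimeter $2R_t$, and it was observed in~\cite{bvw} that for large $t$ the hull has twice the expected perimeter of this segment. Proposition~\ref{prop:reflection} identifies this factor of $2$ as the one in the reflection principle. It is present at all times, and it does not depend on the curvature: in the Euclidean plane the same argument gives $4 \sqrt{\pi t/2} = \sqrt{8 \pi t}$.

Our argument also recovers the case of the Hariya--Yor theorem that was used in~\cite{bvw}, since Proposition~\ref{prop:radius} gives
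\[ t \leq \sqrt{2\pi} \, \EE \sqrt{\Ee_t} \leq t + 4 \log 2 . \]
We do not address the question in~\cite{bvw} about the variance of $L_t$. In view of Corollary~\ref{cor:lln}, it is natural to ask the following as well.

\begin{problem}
Does $(L_t - 2t)/\sqrt{t}$ converge in law to a non-degenerate Gaussian as $t \to \infty$?
\end{problem}

\section{Background on hyperbolic geometry}
\label{sec:geometry}

\subsection{Circles in the half-plane model}

From now on $\HH^2 = \{ x + \ii y : y > 0 \}$, with line element $|\mathrm{d} z| / y$ and $o = \ii$. The geodesics are the vertical half-lines and the semicircles centred on $\RR$. Rotation about $o$ through angle $\theta$ is the map
\begin{equation}
\label{eq:rotation}
\rho_\theta (z) := \frac{z \cos (\theta/2) + \sin (\theta/2)}{\cos (\theta/2) - z \sin (\theta/2)} .
\end{equation}
So the circle with centre $o$ and radius $r$ consists of the points $x + \ii y = \rho_\theta (\ii \ee^r)$, $\theta \in (-\pi,\pi]$. Taking real and imaginary parts,
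\begin{equation}
\label{eq:polar}
\frac{1}{y} = \ee^{r} \sin^2 (\theta/2) + \ee^{-r} \cos^2 (\theta/2) = \cosh r - \sinh r \cos \theta,
\qquad \frac{x}{y} = - \sinh r \sin \theta .
\end{equation}

\begin{lemma}
\label{lem:circle}
If $X + \ii Y$ is uniform on the circle with centre $o$ and radius $r \in \RP$, then
\[ \EE |X| = \frac{2r}{\pi} \quad \text{and} \quad r - 2 \log 2 \leq \EE \log (1/Y) \leq r . \]
\end{lemma}

\begin{proof}
By symmetry it suffices to average over $\theta \in (0,\pi)$. On this interval, \eqref{eq:polar} shows that $|x|$ is the $\theta$-derivative of $\log (1/y)$, which runs from $-r$ to $r$. This gives the first claim. For the second, take logarithms in $\ee^r \sin^2 (\theta/2) \leq 1/y \leq \ee^r$ and use $\frac{1}{\pi} \int_0^\pi \log \sin (\theta/2) \ud \theta = - \log 2$.
\end{proof}

\subsection{Hyperbolic Crofton formula}

Crofton's formula (see~\cite[Ch.~17]{santalo}, or Appendix~\ref{sec:appendix}) states that there is a $\sigma$-finite Borel measure $\mu$ on the space of complete geodesics $\ell$ such that
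\begin{equation}
\label{eq:crofton}
\perim K = \mu \{ \ell : \ell \cap K \neq \emptyset \}, \text{ for every compact convex } K \subset \HH^2 .
\end{equation}
Taking $K = \{ o \}$ shows that the geodesics through $o$ form a $\mu$-null set.

A geodesic $\ell$ that misses a compact connected set $C$ also misses $\conv C$. Indeed, after an isometry we may assume that $\ell = \{ x = 0\}$ and that $C$ lies in a closed convex set $\{ x \geq \varepsilon \}$ with $\varepsilon > 0$. Hence
\begin{equation}
\label{eq:crofton-hull}
\perim \conv C = \mu \{ \ell : \ell \cap C \neq \emptyset \}, \text{ for every compact connected } C \subset \HH^2 .
\end{equation}

\section{Hyperbolic Brownian motion on the Poincar\'e half-plane}
\label{sec:half-plane}

In the half-plane the generator of $B$ is $\frac12 y^2 (\partial_x^2 + \partial_y^2)$. Thus $B_t = X_t + \ii Y_t$ with $\mathrm{d} X_t = Y_t \ud V_t$ and $\mathrm{d} Y_t = Y_t \ud W_t$, where $V$ and $W$ are independent standard Brownian motions on $\RR$. Solving these equations,
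\begin{equation}
\label{eq:XY}
Y_t = \ee^{W_t - t/2}, \qquad X_t = \int_0^t Y_s \ud V_s ,
\end{equation}
and~\eqref{eq:E-def} becomes $\Ee_t = \int_0^t Y_s^2 \ud s$.

\begin{proposition}
\label{prop:radius}
For all $t \in \RP$,
\[ \text{\rm (i)} \ \ \EE R_t = \sqrt{\frac{\pi}{2}} \, \EE \sqrt{\Ee_t}; \qquad
\text{\rm (ii)} \ \ \frac{t}{2} \leq \EE R_t \leq \frac{t}{2} + 2 \log 2; \qquad
\text{\rm (iii)} \ \ \sqrt{t} \leq \EE \sqrt{\Ee_t} \leq \sqrt{\ee^t - 1} . \]
\end{proposition}

\begin{proof}
By~\eqref{eq:uniform}, Lemma~\ref{lem:circle} applies to $B_t$ conditionally on $R_t$. Taking expectations,
\[ \EE |X_t| = \frac{2}{\pi} \EE R_t \quad \text{and} \quad \EE R_t - 2 \log 2 \leq \EE \log (1/Y_t) \leq \EE R_t . \]
Given $W$, the integrand defining $X_t$ is deterministic, so $X_t$ is centred Gaussian with variance $\Ee_t$. Hence $\EE |X_t| = \sqrt{2/\pi} \, \EE \sqrt{\Ee_t}$, which gives~(i). Since $\log (1/Y_t) = t/2 - W_t$ has mean $t/2$, we get~(ii). Finally, $\EE Y_s = 1$ and $\EE Y_s^2 = \ee^s$, so two applications of the Cauchy--Schwarz inequality give, for $t>0$,
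\[ \sqrt{t} = \frac{1}{\sqrt{t}} \EE \int_0^t Y_s \ud s \leq \EE \sqrt{\Ee_t} \leq \sqrt{ \EE \Ee_t } = \sqrt{\ee^t - 1} . \qedhere \]
\end{proof}

\section{The expected perimeter and its asymptotics}
\label{sec:perimeter}

\begin{proof}[Proof of Proposition~\ref{prop:reflection}]
Fix a geodesic $\ell$ with $o \notin \ell$. Let $H$ be the component of $\HH^2 \setminus \ell$ that does not contain $o$, and let $\tau := \inf \{ s \in \RP : B_s \in \ell \}$. As $\ell$ meets each circle about $o$ in at most two points, \eqref{eq:uniform} gives $\PP (B_t \in \ell) = 0$.

Reflection in $\ell$ is an isometry that fixes every point of $\ell$ and exchanges its two sides. So, by the strong Markov property at $\tau$, given $\{ \tau \leq t \}$ the point $B_t$ is equally likely to lie on either side. Since $B_t \in H$ implies $\tau \leq t$, we get $\PP (\tau \leq t) = 2 \PP (B_t \in H)$. Writing $[o,B_t]$ for the segment from $o$ to $B_t$, this says that
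\[ \PP \bigl( \ell \cap B[0,t] \neq \emptyset \bigr) = 2 \PP \bigl( \ell \cap [o,B_t] \neq \emptyset \bigr) . \]
Both events are closed conditions on the pair (path, geodesic), so we may integrate with respect to $\mu (\mathrm{d} \ell)$ and use Tonelli's theorem. By~\eqref{eq:crofton-hull}, the result is
\[ \EE L_t = 2 \EE \perim [o,B_t] = 4 \EE R_t . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:reflection} and~\ref{prop:radius}(i) give $\EE L_t = 4 \EE R_t = \sqrt{8\pi} \, \EE \sqrt{\Ee_t}$. Parts~(iii) and~(ii) of Proposition~\ref{prop:radius} are then the two pairs of bounds in~\eqref{eq:bounds}. The first pair yields the limit in~\eqref{eq:limits} as $t \to 0$, and the second yields the limit as $t \to \infty$.
\end{proof}

\section{The law of large numbers}
\label{sec:lln}

We use Kingman's subadditive ergodic theorem~\cite{kingman} in the following form. If $T$ is an ergodic measure-preserving map of a probability space, and $f_n \geq 0$ are integrable with $f_{m+n} \leq f_m + f_n \circ T^m$, then $f_n / n$ converges to $\lim_{k \to \infty} \EE f_k / k$ almost surely and in $L^1$.

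\begin{proof}[Proof of Corollary~\ref{cor:lln}]
Let $T$ act on the canonical space of $(V,W)$ by
\[ T(V,W)_s := (V_{1+s} - V_1, W_{1+s} - W_1). \]
This map preserves Wiener measure, and it is ergodic because it shifts an i.i.d.\ sequence of path increments. By~\eqref{eq:XY}, almost surely $B_s \circ T^m = (B_{m+s} - X_m)/Y_m$ for all $s$. Since $z \mapsto (z - X_m)/Y_m$ is an isometry, $L_n \circ T^m = \perim \conv B[m,m+n]$.

A geodesic that meets $B[0,m+n]$ meets $B[0,m]$ or $B[m,m+n]$, so~\eqref{eq:crofton-hull} gives $L_{m+n} \leq L_m + L_n \circ T^m$. By Kingman's theorem and~\eqref{eq:bounds}, $L_n / n \to 2$ almost surely and in $L^1$. The inequalities $L_{\lfloor t \rfloor} \leq L_t \leq L_{\lceil t \rceil}$ extend both limits to real $t$.
\end{proof}

\appendix

\section{Proof of the Crofton formula}
\label{sec:appendix}

We verify~\eqref{eq:crofton} in the coordinates that underlie the Cauchy formula of~\cite{abf}; compare~\cite[\S 3.1]{bolotin}. Write $\rho_\theta (z) = x_\theta (z) + \ii y_\theta (z)$. Let $\mu$ be the image of the measure $\frac12 \ud \theta \ud a$ on $[0,2\pi) \times \RR$ under the map that sends $(\theta,a)$ to the geodesic $\{ z : x_\theta (z) = a \}$. For non-empty compact convex $K$,
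\begin{equation}
\label{eq:width}
\mu \{ \ell : \ell \cap K \neq \emptyset \} = \frac12 \int_0^{2\pi} w_K (\theta) \ud \theta, \quad \text{where } w_K (\theta) := \max_K x_\theta - \min_K x_\theta .
\end{equation}
This is finite for every disk, so $\mu$ is $\sigma$-finite.

Differentiating~\eqref{eq:rotation} gives $\partial_\theta \rho_\theta (z) = \frac12 (1 + \rho_\theta (z)^2)$, and hence $\partial_\theta \log y_\theta = x_\theta$. For distinct $p,q \in \HH^2$, the $2\pi$-periodic function $h(\theta) := \log ( y_\theta (p) / y_\theta (q) )$ therefore has derivative $x_\theta (p) - x_\theta (q)$. This vanishes precisely when $\rho_\theta$ sends an ideal endpoint of the geodesic through $p$ and $q$ to $\infty$. That happens for two values of $\theta$ per period, with $h = d_\HH (p,q)$ at one and $h = - d_\HH (p,q)$ at the other. Computing the total variation of $h$, we find
\begin{equation}
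\label{eq:two-point}
\int_0^{2\pi} | x_\theta (p) - x_\theta (q) | \ud \theta = 4 d_\HH (p,q) .
\end{equation}

Suppose that $K$ is a convex polygon with vertices $p_1, \ldots, p_n, p_{n+1} = p_1$ in cyclic order, allowing a segment ($n=2$) or a point ($n=1$). All but finitely many of the vertical lines that meet $\rho_\theta (K)$ cross exactly two edges, so $2 w_K (\theta) = \sum_j | x_\theta (p_j) - x_\theta (p_{j+1}) |$. By~\eqref{eq:two-point}, the measure in~\eqref{eq:width} equals $\sum_j d_\HH (p_j, p_{j+1}) = \perim K$.

For any other $K$, the definition of length provides an increasing sequence of inscribed polygons $K_n$ whose vertices become dense in $\partial K$ and whose perimeters tend to $\perim K$. Then $w_{K_n} \uparrow w_K$, and~\eqref{eq:crofton} follows by monotone convergence. \qed

\end{document}
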